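\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{indentfirst,amsfonts,amssymb,times}
\usepackage[leqno]{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\FQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\vvec}{\mathrm{Vec}}
\newcommand{\ssl}{\mathfrak{sl}}
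\newcommand{\sso}{\mathfrak{so}}

\begin{document}
\title{A short classification of non-simple modular fusion categories of global dimension $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\geq5$ be a prime. We give a short, computer-free proof of Z.~Yu's classification of non-simple modular fusion categories of global dimension $p^2$. We also reprove his theorem that a non-pointed modular fusion category has the fusion rules of $\C(\ssl_2,2(p-1))_A^0$ exactly when its global dimension is $p$ times an algebraic unit. Both proofs expand the entries of a rescaled $S$-matrix in $p$-th roots of unity.
\end{abstract}

\section{Introduction}

The global dimension of a fusion category is a weaker constraint than its Frobenius-Perron dimension, because a simple object may have very small quantum dimension. Ostrik \cite{O} and Yu \cite{Y1} treated small integer global dimensions, and Schopieray \cite{S} proved that a modular fusion category of prime global dimension $p\neq5$ is pointed.

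Yu \cite{Y2} went on to classify the modular fusion categories of global dimension $p^2$, $p\geq5$, which are not simple, i.e., which have a proper non-trivial fusion subcategory. Non-pointed examples exist only for $p=5,7,11$. He splits the category into two factors and is led to the dimensions $pu$, with $u$ a unit, and $4p\sin^2(\pi/p)$. To handle these he uses the list of irreducible representations of $\SL(2,\Z_p)$, realizability results such as \cite[Proposition 3.22]{NRWW}, Eholzer's classification of non-degenerate modular fusion algebras \cite{E}, and Siegel's trace theorem with a later refinement. A lower bound for global dimensions from \cite{O} gives $p\leq23$, and several of the remaining primes require searches in GAP.

In this paper we keep Yu's splitting and replace all of these tools by one computation. We rescale the $S$-matrix so that its entries lie in $\FQ(\zeta_p)$ and each row has squared length $p$. The contribution of a Galois orbit to this length is an explicit quadratic form in the coefficients of one entry. In dimension $pu$, an irrational contribution to the row of the unit object exceeds $p/2$, so there is at most one; this leads quickly to the whole matrix (Theorem \ref{divp} and Corollary \ref{unit}). In dimension $4p\sin^2(\pi/p)$ there are at least two orbits, and each contributes at least $(p^2-1)/24$. So $p\leq11$, and the few possible partitions of $p$ give the fusion rules (Theorem \ref{pbeta}). The classification follows in Theorem \ref{main}. Schopieray's theorem for $p\geq5$ is recovered along the way.

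Besides standard facts, the fusion rules are obtained from the Cauchy theorem and Galois symmetry alone, both of which are also used in \cite{Y2}. To pass from known fusion rules to braided equivalences we quote two recognition theorems. The first is a special case of the classification of transitive categories used in \cite{Y2}. The second, due to Tuba and Wenzl, is needed only for $p=11$, where \cite{Y2} passes from the modular representation to the category without a separate argument.

Several ingredients have earlier sources. Formula (\ref{form}) is classical, see Cassels \cite{Ca}, and was applied to fusion categories in \cite{CMS}. The closest recent works are \cite[Section 3]{MY} and \cite[Lemma 3.6]{Y3}. They contain versions of the trace bound in Lemma \ref{real}(1) and apply them to global dimensions $p$ and $2p$. Lemma \ref{level} adapts Ostrik's rank bound \cite[Lemma 4.2.2]{O}, and Lemma \ref{trans} is the idea behind \cite[Theorem 4.4]{S}. What we add is the use of the trace form on the entire $S$-matrix, and its purely imaginary counterpart, Lemma \ref{imag}.

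\begin{table}[htb]
\begin{center}
\caption{Notation}
\begin{tabular}{|c|l|}
\hline \textbf{Symbol} & \textbf{Meaning}\\
\hline $p$, $n$, $\mu$ & a prime $p\geq5$, \ $n=(p-1)/2$, \ $\mu=(p^2-1)/24$\\
\hline $\zeta$, $K$, $\sigma_a$ & $\zeta=e^{2\pi i/p}$, \ $K=\FQ(\zeta)$, \ $\sigma_a(\zeta)=\zeta^a$ for $a\in\Z_p^\times$\\
\hline $\varpi$, $g$ & the prime $1-\zeta$ of $\Z[\zeta]$, and a square root $g\in K$ of $(-1)^np$\\
\hline $\beta_a$, $\beta$ & $\beta_a=|1-\zeta^a|^2$ and $\beta=\beta_1$; thus $\beta_1\cdots\beta_n=p$\\
\hline $\varphi$ & $(1+\sqrt5)/2$\\
\hline $\C^a$ & the Galois conjugate of $\C$ by (an extension of) $\sigma_a$\\
\hline $\C(\Z_5,\eta)$ & a pointed modular fusion category of dimension $5$\\
\hline
\end{tabular}
\end{center}
\end{table}

Section \ref{prelim} states the results we quote. Section \ref{sec3} introduces the trace form and treats the global dimensions dividing $p$. Section \ref{sec4} treats the dimensions $p\beta$ and $p^2$.

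\section{Preliminaries}\label{prelim}

We work over $\mathbb{C}$, and $\cong$ between categories means braided equivalence. Divisibility refers to algebraic integers. General references are \cite{DGNO,EGNO,Mu}.

\subsection{Dimensions and formal codegrees}

Let $\C$ be a modular fusion category with unit object $I$, twists $\theta_X$, modular data $(S,T)$ and global dimension $D=\dim(\C)$. The dimensions $d_X=S_{X,I}$ of the simple objects are non-zero real algebraic integers. The matrix $S$ is symmetric, with $S\overline S=D$ and $S^4=D^2$. The characters of the Grothendieck ring $\Gr(\C)$ are $h_X(Y)=S_{X,Y}/d_X$. Their values are algebraic integers, and $\overline{h_X}=h_{X^*}$. The formal codegrees
\[
f_X=\sum_Y|h_X(Y)|^2=D/d_X^2
\]
are algebraic integers with $\sum_X1/f_X=1$. We denote by $F$ the simple object with $h_F=\FPdim$. Then $f_F=\FPdim(\C)$ is the largest formal codegree. Two categories are Grothendieck equivalent if they have the same fusion rules.

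A Galois automorphism $\sigma$ permutes the simple objects by $\sigma\circ h_X=h_{\hat\sigma(X)}$, and $\sigma(f_X)=f_{\hat\sigma(X)}$. The size of the orbit $\Or_X$ of $X$ is the degree of the field generated by the values of $h_X$.

Let $\E\subseteq\C$ be a fusion subcategory with centralizer $\E'$. Then $\dim(\E)\dim(\E')=\dim(\C)$, and likewise for $\FPdim$. The category $\E\cap\E'$ is symmetric, so its simple objects satisfy $|d_X|=\FPdim(X)\in\Z$. If $\E\cap\E'=\vvec$, then $\E$ and $\E'$ are modular and $\C\cong\E\boxtimes\E'$. In particular, $\E$ splits off if $I$ is its only simple object of integer Frobenius-Perron dimension.

\subsection{Galois symmetry}\label{galois}

Assume that $\C\neq\vvec$ and that $D$ divides a power of $p$. Let $N>1$ be the order of $T$. By the Cauchy theorem \cite[Theorem 3.9]{BNRW}, $N$ and $D$ have the same prime ideal divisors, so $N$ is a power of $p$.

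Suitable scalar multiples $s$ of $S$ and $t=\mathrm{diag}(t_X)$ of $T$ define a representation of $\SL(2,\Z)$, that is,
\begin{equation}\label{rel}
s^4=1,\qquad sts=t^{-1}st^{-1}.
\end{equation}
By \cite[Theorem II]{DLN}, for any such pair the order $M$ of $t$ satisfies $N\mid M\mid12N$, the entries of $s$ lie in $\FQ(e^{2\pi i/M})$, and there are signs $\epsilon_\sigma(X)$ such that
\begin{equation}\label{sym}
\sigma(s_{X,Y})=\epsilon_\sigma(X)\,s_{\hat\sigma(X),Y},\qquad t_{\hat\sigma(X)}=\sigma^2(t_X).
\end{equation}
Twisting by a character of $\SL(2,\Z)$ multiplies $t$ by an arbitrary $12$-th root of unity. As $N$ is prime to $12$, we may and do assume $M=N$. Then some $t_X$ has order $N$, and (\ref{sym}) shows that
\begin{equation}\label{big}
\text{some Galois orbit has at least $nN/p$ elements.}
\end{equation}

\subsection{Examples and their recognition}

\begin{exam}\label{examples}
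The following fusion categories are modular.

(1) $\T_p:=\C(\ssl_2,p-2)_\ad$ has dimension $p/\beta$, so $\dim(\T_p^a)=p/\beta_a$. The fusion rules of $\T_5$ are $W\otimes W=I\oplus W$. Those of $\T_7$ are determined by $V\otimes V=I\oplus W$ and $V\otimes W=V\oplus W$.

(2) $\D_p:=\C(\ssl_2,2(p-1))_A^0$, where $A$ is the regular algebra of the subcategory $\Rep(\Z_2)$, has dimension $p/(4\cos^2\frac{n\pi}{p})$ \cite{KO}. This is $p$ times an irrational unit.

(3) $\B:=\C(\sso_5,\frac52)_\ad$ is the integer weight part of the quantum group category of $\sso_5$ at $e^{\pi i/11}$, see \cite[Section 4]{R1} and \cite[Section 4.3]{R2}. Its simple objects have highest weights $(k,l)$ with $3\geq k\geq l\geq0$. The vector object $V$ generates $\B$, and $V\otimes V=I\oplus V_-\oplus V_+$. By the quantum Weyl formula, the dimensions of $V,V_-,V_+$ are congruent modulo $\varpi$ to the classical values $5,10,14$. The same formula gives the squared dimension of $(k,l)$ as $\beta_a\beta_b\beta_{a+b}\beta_{a-b}/(\beta_1\beta_2\beta_3\beta_4)$, where $(a,b)=(2k+3,2l+1)$. The ten numerators add up to $11^2$, by Parseval's identity for the Weyl denominator on $\Z_{11}^2$. Hence $\dim(\B)=11\beta_5$.
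\end{exam}

\begin{theo}[Fr\"ohlich--Kerler \cite{FK}; see also \cite{NWZ}]\label{FK}
A modular fusion category that is Grothendieck equivalent to $\T_p$ is braided equivalent to some $\T_p^a$.
\end{theo}

The category $\B\boxtimes\Rep(\Z_2)$, with generator $V\boxtimes\mathrm{sgn}$, has truncated $O(5)$ fusion rules. Its simple objects correspond to the Young diagrams with at most five boxes in the first two columns and at most three in the first row, and the generator adds or removes a box. Tuba and Wenzl \cite{TW} classified the braided categories with such fusion rules. Applied to $\C\boxtimes\Rep(\Z_2)$ and restricted to the adjoint subcategory, their theorem reads as follows.

\begin{theo}[Tuba--Wenzl \cite{TW}; see also \cite{R1}]\label{TW}
Let $\C$ be a modular fusion category with the fusion rules of $\B$. Let $\lambda_0,\lambda_-,\lambda_+$ be the eigenvalues of the braiding $c_{V,V}$ on $I,V_-,V_+$. Then $\lambda_+\lambda_-=\pm1$. If the three eigenvalues are distinct, they determine $\C$ up to a tensor equivalence preserving the labels of simple objects.
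\end{theo}

Such an equivalence preserves $c_{V,V}$. Since $V$ generates $\C$, it is braided by the hexagon axioms.

\section{Modular fusion categories of global dimension dividing $p$}\label{sec3}

\subsection{The trace form}

For $x\in K$ put $Q(x)=\sum_{a=1}^n|\sigma_a(x)|^2=\frac12\Tr_{K/\FQ}(x\overline x)$. If $x=\sum_{k=0}^{p-1}c_k\zeta^k$ with $c_k\in\FQ$, then
\begin{equation}\label{form}
2Q(x)=p\sum_kc_k^2-\Big(\sum_kc_k\Big)^2=\sum_{j<k}(c_j-c_k)^2 .
\end{equation}
We use two elementary facts repeatedly. First, the Galois group acts trivially on $\Z[\zeta]/(\varpi)=\Z_p$. So an integer $x$ of $K$ with $\sigma(x)=-x$ for some $\sigma$ is divisible by $\varpi$; this applies to purely imaginary integers. Second, $\sqrt{-1}\notin K$, so an element of $K$ that is real or purely imaginary is determined up to sign by its absolute value.

\begin{lemm}\label{real}
Let $x\in\Z[\zeta]$.
\begin{enumerate}
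\item[(1)] Let $x$ be real of degree $m>1$, and put $e=(p-1)/m$, so that $2\leq e\leq n$. Then $2Q(x)\geq e(p-e)$. If equality holds, then $\pm x$ is the sum of the $\zeta^k$ over a coset of the subgroup of order $e$ in $\Z_p^\times$.
\item[(2)] If $\varpi\mid x$ and $Q(x)=p$, then $x=\zeta^j-\zeta^k$ for some $j\neq k$.
\end{enumerate}
\end{lemm}
\begin{proof}
(1) Take $c_0=0$. The other $c_k$ are integers, constant on cosets and not all equal. So for some $c$, the set $\{k:c_k>c\}$ and its complement in $\Z_p$ both contain a coset. If this set has $h$ elements, then $2Q(x)\geq h(p-h)\geq e(p-e)$ by (\ref{form}). Equality forces the $c_k$ to take just two consecutive values, one of them on exactly one coset.

(2) Here $p\mid\sum c_k$, so after subtracting a constant from the integers $c_k$ we have $\sum c_k=0$. Then $\sum c_k^2=2$ by (\ref{form}).
\end{proof}

Let $L$ be the set of purely imaginary elements of $\varpi^{-1}\Z[\zeta]$, including $0$. We write $x\in L$ as $\sum_{k=1}^nc_k(\zeta^k-\zeta^{-k})$ and call $c_1,\dots,c_n\in\FQ$ its coordinates. Then $Q(x)=p\sum_{k=1}^n c_k^2$, and $x$ is integral exactly when its coordinates are. Let $\omega_0$ have coordinates $c_k=k/p$. Let $\omega_1$ and $\omega_3$ be obtained from $\omega_0$ by subtracting $1$ from $c_n$ and from $c_{n-1}$, respectively. A telescoping sum gives $\varpi\omega_0=-\zeta^{-n}$, and hence
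\begin{equation}\label{omega}
\omega_0=\frac1{\zeta^{-n}-\zeta^n},\qquad
\frac{\omega_1}{\omega_0}=\zeta+\zeta^{-1}-1,\qquad
\frac{\omega_3}{\omega_0}=\zeta^2+\zeta^{-2}-\zeta-\zeta^{-1}+1 .
\end{equation}
In particular, $|\omega_0|^2=1/\beta$ and $\sum_{a=1}^n1/\beta_a=Q(\omega_0)=\frac1p\sum_{k=1}^nk^2=\mu$.

\begin{lemm}\label{imag}
Let $x\in L$.
\begin{enumerate}
\item[(1)] If $x$ is not integral and $\sigma_a(x)=\pm x$, then $a=\pm1$.
\item[(2)] If $0<Q(x)<p$, then $Q(x)=\mu+j$ for an integer $j\geq0$ with $j\neq2$. If moreover $j\in\{0,1,3\}$, then $x$ is a Galois conjugate of $\omega_j$.
\end{enumerate}
\end{lemm}
\begin{proof}
The group $\varpi^{-1}\Z[\zeta]/\Z[\zeta]$ has order $p$ and is generated by $\omega_0$. The automorphism $\sigma_a$ acts on it as multiplication by $a^{-1}$. This proves (1).

In (2), $x$ is not integral, as $p\nmid Q(x)$. After conjugating we may assume $x\equiv\omega_0$, that is, $c_k=k/p+m_k$ with $m_k\in\Z$. Then
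\[
Q(x)=\mu+\sum_{k=1}^n(pm_k^2+2km_k).
\]
The $k$-th summand is $0$ if $m_k=0$, is $p-2k$ if $m_k=-1$, and exceeds $p$ otherwise. So $j$ is a sum of distinct positive odd numbers $p-2k$. There is no such expression for $2$, and only one for each of $0,1,3$.
\end{proof}

\subsection{The rescaled $S$-matrix}

In this subsection $\C\neq\vvec$ is a modular fusion category with $D\mid p$ or $D=p\beta$.

\begin{lemm}\label{level}
The order $N$ of $T$ is $p$.
\end{lemm}
\begin{proof}
Let $r$ be the rank of $\C$. The product $P=\prod_Xf_X$ is a rational integer dividing $D^r$. Since $\sum_X1/f_X=1$, the AM--GM inequality gives $r\leq P^{1/r}$. Suppose $N>p$. By (\ref{big}) some orbit $\Or$ has at least $pn$ elements. If $D\mid p$, this contradicts $r\leq p$.

Let $D=p\beta$. Then $D^2\mid p^3$, so $r\leq p^{3/2}<pn+n$. On $\Or_I$ the codegree $f_X$ takes each of the $n$ values $p\beta_a$ equally often. Hence $\Or=\Or_I$, and $\sum_{X\in\Or_I}1/f_X\geq\sum_{a=1}^n1/\beta_a=\mu\geq1$. So $\Or_I$ is the only orbit, and every $d_X$ has the form $\pm\sin(\pi/p)/\sin(a\pi/p)$. These numbers lie in $K\cap\mathbb{R}$, so $|\Or_I|\leq n$, a contradiction.
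\end{proof}

Thus $y:=gs$ is a symmetric matrix over $K$ with $y\overline y=p$ and $y^4=p^2$. Writing $y_X=y_{X,I}$, we have
\begin{equation}\label{entries}
y_X=y_Id_X,\qquad y_X^2=\pm p/f_X,\qquad y_{X,Y}=y_Xh_X(Y).
\end{equation}
By (\ref{sym}), for all simple objects $W$ and $X$,
\begin{equation}\label{weight}
\sum_{Y\in\Or_X}|y_{W,Y}|^2=\frac{|\Or_X|}{n}\,Q(y_{W,X}).
\end{equation}
We call this number the \emph{weight} of $\Or_X$ in row $W$, or just its weight if $W=I$. \emph{In each row, the weights of the orbits add up to $p$.} In rows $I$ and $F$ all weights are positive.

\begin{lemm}\label{trans}
If $y_X\in\varpi\Z[\zeta]$, then $\Or_X$ is the only orbit.
\end{lemm}
\begin{proof}
Its weight is a positive rational integer divisible by $\varpi$, hence at least $p$.
\end{proof}

\begin{lemm}\label{rigid}
The fusion rules of $\C$ are determined by $y$, even if $y$ is known only up to the order of its rows and the signs of its rows and columns.
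\end{lemm}
\begin{proof}
The Verlinde formula reads $N_{X,Y}^Z=\frac1p\sum_Wy_{W,X}\,y_{W,Y}\,\overline{y_{W,Z}}/y_{W,I}$. These operations change the right side at most by a sign, and $N_{X,Y}^Z\geq0$.
\end{proof}

When computing fusion rules we may therefore change the sign of $y$, or of a row together with the corresponding column. This preserves the symmetry of $y$ and the relations $y\overline y=p$, $y^4=p^2$. An orbit of size $n$ with a chosen representative $X$ consists of the objects $X_a=\hat\sigma_a(X)$, $1\leq a\leq n$. Absorbing the signs in (\ref{sym}), we can arrange for such orbits $\Or_X,\Or_Y$ and all $Z$ that
\begin{equation}\label{normal}
y_{X_a,Z}=\sigma_a(y_{X,Z}),\qquad y_{X_a,Y_b}=\sigma_{ab}(y_{X,Y}).
\end{equation}

\subsection{The classification}

The prime $5$ requires the following standard observation.

\begin{lemm}\label{fib}
A modular fusion category with a simple object $V$ of Frobenius-Perron dimension $\varphi$ has some $\T_5^a$ as a Deligne factor.
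\end{lemm}
\begin{proof}
Write $V\otimes V^*=I\oplus W$. Then $W$ is self-dual, and it is simple as $\FPdim(W)=\varphi<2$. Next, $W\otimes V=V\oplus G$ with $\FPdim(G)=1$. So $V=W\otimes G$ with $G$ invertible, and $W\otimes W=V\otimes V^*=I\oplus W$. The subcategory generated by $W$ splits off, and Theorem \ref{FK} applies.
\end{proof}

\begin{theo}\label{divp}
Let $\C\neq\vvec$ be a modular fusion category whose global dimension $D$ divides $p$.
\begin{enumerate}
\item[(1)] If $p/D$ is not a unit, then $\C\cong\T_p^a$ for some $a$.
\item[(2)] If $p/D$ is a unit, then either $\C$ is pointed and $D=p$, or $\C$ is Grothendieck equivalent to $\D_p$. In the latter case $D=p/(\zeta^a+\zeta^{-a})^2$ for some $a$ if $p\geq7$, and $\C\cong\T_5^a\boxtimes\T_5^b$ for some $a,b$ if $p=5$.
\end{enumerate}
\end{theo}
\begin{proof}
By (\ref{entries}), each $y_X$ is an algebraic integer dividing $p$, and is real or purely imaginary.

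(1) Here $\varpi\mid y_I$, so $\Or_I$ is the only orbit. It has at least $n$ elements by (\ref{big}), and at most $n$ because $h_I$ is real. Hence $Q(y_I)=p$. By Lemma \ref{real}(2), $|y_I|=|\zeta^a-\zeta^{-a}|$ for some $a$. After replacing $\C$ by a Galois conjugate, $y_I=\pm(\zeta-\zeta^{-1})$. Now (\ref{normal}) and Lemma \ref{rigid} show that the fusion rules depend only on $p$. They are those of $\T_p$, since $\T_p$ satisfies the hypothesis. Apply Theorem \ref{FK}.

(2) Here $y_I$ is a unit, so by Lemma \ref{trans} every $y_X$ is a unit. Consequently $\sigma(y_X)\neq-y_X$ for all $\sigma$. Thus $y_X$ is real, and by (\ref{sym}) it is fixed by the stabilizer of $X$. If all $y_X=\pm1$, then $D$, $\FPdim(\C)$ and the rank all equal $p$, and $\C$ is pointed.

Otherwise choose $X$ with $y_X$ of degree $m>1$, and put $e=(p-1)/m$. Then $|\Or_X|\geq m$, so by Lemma \ref{real}(1) the weight of $\Or_X$ is at least $p-e>p/2$. There is room for only one such orbit. So $y_Z=\pm1$ for all $Z\notin\Or_X$. If $k$ is the number of these $Z$, then $\Or_X$ has weight $p-k$, and $k\leq e\leq n$.

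\emph{Step 1: $|\Or_X|=n$ and $k\leq2$.} Suppose $|\Or_X|<n$. Then $k\geq n$ by (\ref{big}). So $k=e=n$, and equality holds in Lemma \ref{real}(1), giving $\pm y_X=(-1\pm\sqrt p)/2$. This is a unit only for $p=5$, but then $|\Or_X|\geq m=n$, a contradiction. Hence $|\Or_X|$ is $n$ or $2n$, and
\begin{equation}\label{squeeze}
p-k=\frac{|\Or_X|}{n}\,Q(y_X),\qquad Q(y_X)\geq\frac{e(p-e)}2\geq p-2 .
\end{equation}
The claim follows.

\emph{Step 2: $k=2$.} The weight of $\Or_X$ is congruent to $ny_X^2\not\equiv0$ modulo $\varpi$, so $k\neq0$. Suppose that there is a single $Z\notin\Or_X$. It is fixed by the Galois group, so $h_Z$ is integer valued, and $t_Z=1$ by (\ref{sym}). Also $Z\neq I$, as otherwise $h_Z(X)=\pm y_X$. So $I\in\Or_X$, and $y_{Z,W}=\pm1$ for $W\in\Or_X$. On this orbit $t$ takes the values $t_I^{a^2}$, $1\leq a\leq n$, where $t_I\neq1$. The $(Z,Z)$ entry of the second relation in (\ref{rel}) now reads
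\[
y_{Z,Z}^2+\frac{-1\pm g}2=g\,y_{Z,Z}.
\]
This is impossible, since $y_{Z,Z}\in\Z$. Thus $k=2$ and equality holds throughout (\ref{squeeze}). So $e=2$, and $y_X=\pm(\zeta^a+\zeta^{-a})$ for some $a$.

\emph{Step 3: $p\geq7$.} We have $I\in\Or_X$, since otherwise $d_X=\pm y_X$ and $2\geq|\Or_I|\geq n$. This gives the stated value of $D$. After replacing $\C$ by a Galois conjugate and changing signs, (\ref{normal}) gives
\[
y=\begin{pmatrix}(\zeta^{ab}+\zeta^{-ab})_{1\leq a,b\leq n}&J\\ J^{T}&E\end{pmatrix},
\]
where $J$ is the $n\times2$ matrix of ones. By orthogonality to the first row, both rows of the symmetric matrix $E$ have sum $1$. So
\[
E=\frac12\begin{pmatrix}1+\delta&1-\delta\\1-\delta&1+\delta\end{pmatrix}
\]
with $\delta\in K$. The vector $(0,\dots,0,1,-1)$ is an eigenvector of $y$ with eigenvalue $\delta$, so $\delta^4=p^2$ and $\delta=\pm g$. The two choices differ by exchanging the last two rows. By Lemma \ref{rigid} the fusion rules depend only on $p$. They are those of $\D_p$, since $\D_p$ satisfies the hypothesis and is not pointed.

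\emph{Step 4: $p=5$.} The four numbers $|y_Y|$ are $\varphi^{-1},\varphi,1,1$. Hence $|\Or_I|=2$, and $|y_F|=\varphi^{-1}$ because $f_F$ is the largest codegree. The entries of row $F$ in the columns of $\Or_I$ then have absolute values $\varphi^{-1}$ and $\varphi$. The squares of its other two entries are positive, their sum is $2$, and their product is a rational integer. So both are $1$, and $\C$ has a simple object of Frobenius-Perron dimension $\varphi$. By Lemma \ref{fib}, $\C$ has a factor $\T_5^a$. The other factor has dimension $D\beta_a/5$, so it is some $\T_5^b$ by (1). This applies to $\D_5$ as well, so $\C$ and $\D_5$ have the same fusion rules.
\end{proof}

\begin{coro}[cf. {\cite[Theorem 3.12, Corollary 3.13]{Y2}}]\label{unit}
A non-pointed modular fusion category $\C$ is Grothendieck equivalent to $\C(\ssl_2,2(p-1))_A^0$ if and only if $\dim(\C)=pu$ for an algebraic unit $u$.
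\end{coro}
\begin{proof}
Sufficiency is Theorem \ref{divp}(2). Conversely, if $\C$ has the fusion rules of $\D_p$, then $\dim(\C)$ is a formal codegree $p/y_X^2$ of $\D_p$, and we saw that these $y_X$ are units.
\end{proof}

\section{Modular fusion categories of global dimension $p^2$}\label{sec4}

We first study the complement of $\T_p$ in a category of dimension $p^2$. Up to Theorem \ref{pbeta}, $\C$ is a modular fusion category of global dimension $p\beta$. By (\ref{entries}), $y_I=\pm\omega_0$, and $y_{X,Y}\in L$ whenever $h_X(Y)$ is real. In particular, rows $I$ and $F$ consist of non-zero elements of $L$.

\begin{prop}\label{bound}
There are at least two orbits, each of size $n$ or $2n$, and $p\leq11$. If $p=7$ or $11$, all orbits have size $n$.
\end{prop}
\begin{proof}
As $h_I$ is real, Lemma \ref{imag}(1) shows that $\Or_I$ has size $n$. Its weight is $\mu\neq p$, so there is another orbit. No $y_X$ is integral, by Lemma \ref{trans}. Hence all orbits have size $n$ or $2n$, again by Lemma \ref{imag}(1). By Lemma \ref{imag}(2) each weight is at least $\mu$. So $(p^2-1)/12\leq p$, that is, $p\leq11$.

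An orbit of size $2n$ has an even weight, at least $2\mu$. For $p=7$ or $11$ we have $\mu=2$ or $5$, and the orbits other than $\Or_I$ have total weight $5$ or $6$, respectively. As each weight is at least $\mu$, there is no such orbit.
\end{proof}

It follows that $Q<p$ on every entry of row $F$, so Lemma \ref{imag}(2) applies to these entries. Their absolute values, divided by the smallest one, are the Frobenius-Perron dimensions of the simple objects.

\begin{lemm}\label{p57}
If $p=5$ or $7$, then $\C$ has some $\T_p^a$ as a Deligne factor.
\end{lemm}
\begin{proof}
Let $p=5$. On row $F$ the form $Q$ takes values in $\{1,2,4\}$, and the value $1$ occurs because the weights add up to $5$. Put $h=|\sigma_2(\omega_0)|$. By (\ref{omega}), the conjugates of $\omega_0$, $\omega_1$, $\omega_3$ have absolute values
\[
\{h,\varphi h\},\qquad\{h/\varphi,\varphi^2h\},\qquad\{2h,2\varphi h\},
\]
respectively. So $h$ and $\varphi h$ both occur in row $F$, and the smallest absolute value is $h$ or $h/\varphi$. In either case Lemma \ref{fib} applies.

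Let $p=7$. All orbits have size $3$, so all characters are real and all objects are self-dual. Each weight in row $F$ is at least $2$ and is not $4$, so these weights are $2,5$ or $2,2,3$. Formula (\ref{omega}) gives the following rounded values, whose precision suffices for every comparison below.
\[
\begin{array}{c|c|ccc}
x&Q(x)&|x|&|\sigma_2(x)|&|\sigma_3(x)|\\ \hline
\omega_0&2&1.1524&0.6395&0.5129\\
\omega_1&3&0.2846&0.9241&1.4370\\
\omega_3&5&0.7975&0.2282&2.0765
\end{array}
\]

For the weights $2,5$, the non-unit simple objects have Frobenius-Perron dimensions $2.25$, $2.80$, $3.49$, $5.05$, $9.10$. If $V$ is the first of them, the complement of $I$ in $V\otimes V$ has Frobenius-Perron dimension $4.05$. This is not a sum of numbers from the list, a contradiction.

For the weights $2,2,3$, the smallest non-unit simple object $V$ has $\FPdim(V)\approx1.80$. So a non-zero object not containing $I$ is simple if its Frobenius-Perron dimension is below $3.6$. By Frobenius reciprocity we obtain in turn
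\[
V\otimes V=I\oplus W,\quad V\otimes W=V\oplus W',\quad V\otimes W'=W\oplus V',\quad V\otimes V'=W'\oplus U,
\]
where $W,W',V',U$ are simple of Frobenius-Perron dimensions $2.25$, $2.25$, $1.80$, $1.00$. Thus $U=I$, so $V'=V$ and $W'=W$. The objects $I,V,W$ span a subcategory with the fusion rules of $\T_7$. It splits off, and Theorem \ref{FK} applies.
\end{proof}

\begin{lemm}\label{p11}
If $p=11$, then $\C$ is braided equivalent to a Galois conjugate of $\B$.
\end{lemm}
\begin{proof}
\emph{The fusion rules.} Since $\mu=5$, there are two orbits $\Or_I$ and $\Or_X$, of weights $5$ and $6$. By Lemma \ref{imag}(2) we can choose $X$ and the signs so that $y_{I,I}=\omega_0$, $y_{I,X}=\omega_1$, and (\ref{normal}) holds. It remains to find $y_{X,X}$. It lies in $L$, and the weights in row $X$ give $Q(y_{X,X})=11-6=5$. So $y_{X,X}=\sigma_b^{-1}(\omega_0)$ for some $b\in\Z_{11}^\times$.

Let $\psi(a)$ be the inner product of $\sigma_a^{-1}(\omega_0)$ and $\omega_1$ for the form $Q$. The coordinates of $11\omega_1$ are $(1,2,3,4,-6)$. Those of $11\sigma_a^{-1}(\omega_0)$ are the residues of $a,2a,\dots,5a$ in $[-5,5]$. Hence $\psi(-a)=-\psi(a)$ and
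\[
(\psi(1),\dots,\psi(5))=(0,-1,-3,3,-1).
\]
Orthogonality of the rows $I$ and $X_a$ says that $\psi(a)+\psi(b/a)=0$. Taking $a=1$ gives $b=\pm1$, and then $a=3$ gives $b=1$. So $y$ is determined. As $\dim(\B^2)=11\beta$, Lemma \ref{rigid} shows that $\C$ has the fusion rules of $\B$.

\emph{The braiding.} Only one orbit of characters of this fusion ring has codegrees conjugate to $11\beta$. So the dimension characters of $\C$ and $\B$ are Galois conjugate, and the objects $V,V_-,V_+$ of $\C$ have dimensions $d,d_-,d_+$ congruent to $5,10,14$ modulo $\varpi$. Put $\theta=\theta_V$. The squares of $\lambda_0$ and $\lambda_\pm$ are $\theta^{-2}$ and $\theta_{V_\pm}\theta^{-2}$. By Lemma \ref{level}, each $\lambda_j$ is therefore a sign $\varepsilon_j$ times an $11$-th root of unity. Taking the traces of $c_{V,V}^{\pm1}$ gives
\begin{equation}\label{trace}
\theta^{\pm1}d=\lambda_0^{\pm1}+\lambda_-^{\pm1}d_-+\lambda_+^{\pm1}d_+ .
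\end{equation}
Modulo $\varpi$ this says $5\equiv\varepsilon_0-\varepsilon_-+3\varepsilon_+\pmod{11}$, so $\varepsilon_0=\varepsilon_+=1$ and $\varepsilon_-=-1$. Since $\lambda_+\lambda_-=\pm1$, we get $(\lambda_0,\lambda_-,\lambda_+)=(\theta^{-1},-q^{-1},q)$ with $q^{11}=1$. Subtracting the two equations (\ref{trace}), using $d_-+d_+=d^2-1$ and cancelling $d+1$, we obtain
\[
\theta-\theta^{-1}=(q-q^{-1})(d-1).
\]
If $q=1$, then $\theta=1$ and $c_{V,V}^2=1$, so $\C$ would be symmetric. Hence $q\neq1$ and $\theta=q^m$ for some $m$. Dividing by $q-q^{-1}$ and reducing modulo $\varpi$ gives $m\equiv4$.

So the eigenvalues are $q^{-4},-q^{-1},q$ for a primitive $11$-th root of unity $q$. The same holds for $\B^2$, and all such $q$ are Galois conjugate. Theorem \ref{TW} finishes the proof.
\end{proof}

In the next two theorems all signs are independent.

\begin{theo}[cf. {\cite[Theorem 4.14]{Y2}}]\label{pbeta}
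Let $\C$ be a modular fusion category of global dimension $p\beta$. Then $p\leq11$, and $\C$ is braided equivalent to
\[
\begin{cases}
\T_5^{\pm2}\boxtimes\C(\Z_5,\eta)\ \text{ or }\ \T_5^{\pm1}\boxtimes\T_5^{\pm2}\boxtimes\T_5^{\pm2},&\text{if }p=5;\\
\T_7^{\pm2}\boxtimes\T_7^{\pm3},&\text{if }p=7;\\
\B^{\pm2},&\text{if }p=11.
\end{cases}
\]
\end{theo}
\begin{proof}
The bound is Proposition \ref{bound}. For $p=11$, use Lemma \ref{p11} and $\dim(\B^b)=11\beta_{5b}$. For $p=5,7$, Lemma \ref{p57} gives $\C\cong\T_p^a\boxtimes\C_1$ with $\dim(\C_1)=\beta\beta_a$, and Theorem \ref{divp} applies to $\C_1$.

If $p=5$, then $\C_1$ is $\C(\Z_5,\eta)$ or a product of two conjugates of $\T_5$. The exponents follow from $\dim(\T_5^{\pm1})=\sqrt5\,\varphi$ and $\dim(\T_5^{\pm2})=\sqrt5/\varphi=\beta$.

If $p=7$, then $\C_1\cong\T_7^b$ with $\beta_1\beta_a\beta_b=7$. The three factors are distinct, since otherwise a conjugate of this equation would read $\beta_1^2\beta_c=7$, whereas $\beta_1<1$ and $\beta_c<4$.
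\end{proof}

\begin{theo}[cf. {\cite[Theorem 4.15]{Y2}}]\label{main}
Let $p\geq5$ be a prime, and let $\C$ be a modular fusion category of global dimension $p^2$ with a fusion subcategory other than $\vvec$ and $\C$. If $\C$ is not pointed, then $p\leq11$, and $\C$ is braided equivalent to
\[
\begin{cases}
\T_5^{\pm1}\boxtimes\T_5^{\pm2}\boxtimes\C(\Z_5,\eta)\ \text{ or }\ \T_5^{\pm1}\boxtimes\T_5^{\pm1}\boxtimes\T_5^{\pm2}\boxtimes\T_5^{\pm2},&\text{if }p=5;\\
\T_7^{\pm1}\boxtimes\T_7^{\pm2}\boxtimes\T_7^{\pm3},&\text{if }p=7;\\
\T_{11}^{a}\boxtimes\B^{\pm2a}\ \text{ for some }a\in\Z_{11}^\times,&\text{if }p=11,
\end{cases}
\]
where $\T_p=\C(\ssl_2,p-2)_\ad$ and $\B=\C(\sso_5,\frac52)_\ad$.
\end{theo}
\begin{proof}
Let $\C_1$ be such a subcategory, $\C_2$ its centralizer, and $\E=\C_1\cap\C_2$. Suppose $\E\neq\vvec$. We have $\dim(\E)=\FPdim(\E)\in\Z$, $\E\subseteq\E'$ and $\dim(\E)\dim(\E')=p^2$. Hence $\dim(\E)=p$ and $\E'=\E$. Then $\FPdim(\C)=p^2$, and $\C$ is pointed by \cite[Proposition 8.32]{ENO}, contrary to assumption.

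So $\C\cong\C_1\boxtimes\C_2$ with non-trivial modular factors. Their dimensions have product $p^2$. By Subsection \ref{galois} they lie in a cyclotomic field of $p$-power conductor, which has only one prime above $p$. Hence one of them, say $\dim(\C_1)$, divides $p$.

If $p/\dim(\C_1)$ is not a unit, then $\C_1\cong\T_p^a$ by Theorem \ref{divp}(1). The list is stable under Galois conjugation, so we may assume $a=1$. Then $\dim(\C_2)=p\beta$, and Theorem \ref{pbeta} gives the result.

Otherwise Theorem \ref{divp}(2) applies to both factors. Let $p\geq7$. Then a factor is pointed exactly when its dimension is $p$, so neither factor is pointed. Hence $(\zeta^a+\zeta^{-a})^2(\zeta^b+\zeta^{-b})^2=1$ for some $a,b$. Reducing modulo $\varpi$ gives $16\equiv1\pmod p$, which is false. So $p=5$, and each factor is some $\C(\Z_5,\eta)$ or a product of two conjugates of $\T_5$. As $\dim(\C)=25$, the dimensions $\sqrt5\,\varphi$ and $\sqrt5/\varphi$ occur equally often.
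\end{proof}

\begin{rema}
Conversely, every category on the list is non-simple of dimension $p^2$, by Example \ref{examples}. The list agrees with that of \cite{Y2}, provided Galois conjugation there is understood factor by factor, keeping the total dimension equal to $p^2$. This reading is necessary. For instance, the four objects of Frobenius-Perron dimension $\varphi$ in $\T_5^1\boxtimes\T_5^{-1}\boxtimes\T_5^2\boxtimes\T_5^{-2}$ have four different twists, so this category is not a conjugate of $\T_5^1\boxtimes\T_5^1\boxtimes\T_5^2\boxtimes\T_5^2$ under a single automorphism.
\end{rema}

\begin{rema}
Yu asks in \cite{Y2} whether a simple modular fusion category can have global dimension $p^2$ with $p\geq5$. Our argument starts from a factorization of $\C$ and does not address this question.
\end{rema}

\end{document}
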